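\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}

\title{Survival at criticality and growth of\\ one-dimensional three state contact processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nearest neighbours contact process on $\Z$ with first infection rate $\lambda$ and reinfection rate $\mu$. We prove that at the critical reinfection rate $\mu_c$ it survives as soon as $\lambda>\mu_c$. This completes the phase diagram and shows that the survival probability is discontinuous in $\mu$. We extend the strong laws and complete convergence, known for $\mu\geq\lambda$, to all parameters at which survival is possible, and the central limit theorem, in functional form, to all $\mu>\mu_c$.
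\end{abstract}

\section{Introduction and main results}

The \textit{three state contact process} with parameters $\lambda,\mu>0$ is the Markov process $\zeta_t$ on $\{-1,0,1\}^{\Z}$ in which a site with $n$ nearest neighbours in state $1$ makes the transitions
\[
-1\to1 \mbox{ at rate }\lambda n,\qquad 0\to1\mbox{ at rate }\mu n,\qquad 1\to0\mbox{ at rate }1.
\]
The states $1$, $0$ and $-1$ stand for infected, recovered and never infected. Let $\zeta^O_t$ be the process started with the origin in state $1$ and all other sites in state $-1$. Write $I_t$ for its set of infected sites, $r_t=\max I_t$ and $l_t=\min I_t$. The process \textit{survives} on the event that $I_t\neq\emptyset$ for all $t$, and $\beta=\beta(\lambda,\mu)$ denotes the probability of this event.

The case $\lambda=\mu$ is the contact process. We denote its critical value by $\mu_c$, its upper invariant measure by $\bar\nu_\mu$, and the density of that measure by $\theta$. At $\mu_c$ the contact process dies out \cite{BG}, so that $\bar\nu_{\mu_c}=\delta_\emptyset$.

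For every $\lambda$ it is known that $\beta>0$ if $\mu>\mu_c$ and $\beta=0$ if $\mu<\mu_c$, see Durrett and Schinazi \cite{DS} and Tzioufas \cite[Theorem 1.1]{T2}. For $\mu>\mu_c$ and $\mu\geq\lambda$, Tzioufas \cite[Theorem 1.1]{T} proved strong laws for $r_t$ and $|I_t|$, a central limit theorem for $r_t$, and complete convergence. His proof uses monotonicity in the initial configuration, which fails for $\lambda>\mu$. Foss and Zachary \cite{FZ} overcame this difficulty for the right endpoint of a supercritical discrete time analogue.

These results leave out the half-line $\lambda>\mu=\mu_c$. Using scaling arguments and simulations for the discrete time model, Jim\'enez-Dalmaroni and Hinrichsen \cite{JH} predicted survival there in the limit of very likely first infections. The closest rigorous result we know of concerns another model. Andjel and Rolla \cite{AR} proved that the critical contact process survives if its two extreme particles infect outwards at a higher rate, and Heeszel \cite{He} obtained limit theorems for its edge. That enhancement acts at all times and produces a positive speed. Ours acts at most once per site, and is idle whenever the infection is away from the boundary of the visited region. Nevertheless, any amount of it is enough.

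\begin{thm}\label{main}
Let $\lambda,\mu>0$. Then $\beta>0$ if and only if
\begin{equation}\label{region}
\mu>\mu_c\qquad\mbox{or}\qquad\lambda>\mu=\mu_c .
\end{equation}
Whenever \eqref{region} holds there is $\alpha\in[0,\infty)$ such that, conditional on survival,

(i) $r_t\to\infty$ and $r_t/t\to\alpha$, almost surely;

(ii) if $\mu>\mu_c$, then $\alpha>0$ and $\big(n^{-1/2}(r_{nt}-\alpha nt)\big)_{t\geq0}$ converges weakly to a Brownian motion with variance parameter $\sigma^2>0$;

(iii) $|I_t|/t\to2\alpha\theta$, almost surely.

\noindent Moreover, without conditioning,

(iv) the law of $I_t$ converges weakly to $(1-\beta)\delta_\emptyset+\beta\bar\nu_\mu$.
\end{thm}

Thus for every $\lambda>\mu_c$ the function $\mu\mapsto\beta(\lambda,\mu)$ jumps at $\mu_c$. At that point the infection survives with positive probability although its law converges to $\delta_\emptyset$. We do not determine whether $\alpha=0$ there, nor the fluctuations of $r_t$.

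The main new content is the case $\lambda>\mu=\mu_c$, whose proof we now outline. Durrett \cite{D80} showed that adding a particle beyond the right edge of a contact process raises the expected edge, at any later time, by at least one. This was used to compare speeds in \cite{T2}. We show that at criticality the gain is, on time average, at least proportional to the number of scales on which the configuration has a hole. The additional first infections at sites $1,\dots,n$ cannot gain more than $n$ in total, so holes must be rare. Long waits between first infections create holes, so they are rare too. It follows that the infection outruns the critical contact process, and this forces survival.

The estimates on holes rest on the box-crossing property of Duminil-Copin, Tassion and Teixeira \cite{DTT}. The limit theorems use the break points of Kuczek \cite{K}, as in \cite{T,FZ}. In particular, for $\lambda>\mu>\mu_c$ parts \textit{(i)} and \textit{(ii)} are continuous time counterparts of the results of \cite{FZ}.

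Section \ref{S2} contains the graphical construction and couplings. Section \ref{S3} gives estimates for the critical contact process. In Section \ref{S4} we prove survival at criticality, construct break points, and deduce Theorem \ref{main}.

\section{Preliminaries}\label{S2}

Until Subsection \ref{S43} we assume that $\lambda>\mu\geq\mu_c$. Spatial intervals are intervals of integers, $\Z_-=(-\infty,0]$ and $\Z_+=[0,\infty)$. The letters $c,C$ denote positive finite constants which may change from line to line.

\subsection{The graphical construction}

On $\Z\times[0,\infty)$ place independent Poisson processes of marks of three kinds: \textit{recovery marks} at rate $1$ at each site and, from each site to each neighbour, \textit{arrows} at rate $\mu$ and \textit{extra arrows} at rate $\lambda-\mu$. An infected site recovers at its recovery marks and transmits along every arrow. It transmits along an extra arrow only if the target is in state $-1$, in which case the extra arrow is \textit{effective}. Let $\F_t$ be generated by the initial configuration and the marks up to time $t$.

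A \textit{path} moves up time lines, avoiding recovery marks, and along arrows. It never uses extra arrows. The set $\xi_t^A$ of sites reached at time $t$ by paths from $A\times\{0\}$ is the contact process with parameter $\mu$. An \textit{infection line} of a three state process starts at an initially infected site and may also use effective extra arrows. The infected sites are the endpoints of infection lines.

We view paths and infection lines as right-continuous functions of time. No two marks are simultaneous, so two such trajectories cannot exchange their order without meeting. A path that meets an infection line is infected from then on.

An event is \textit{increasing} if it is preserved by adding arrows and deleting recovery marks. By the Harris--FKG inequality increasing events are positively correlated, and so are their complements. This gives the \textit{square root trick}: if a union of $n$ increasing events has probability $q$, then one of them has probability at least $1-(1-q)^{1/n}$.

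Put
\[
e_t=\max\xi_t^{\Z_-},\qquad e_t^*=\sup_{s\leq t}e_s,\qquad g_t=\E e_t .
\]
We use the following facts from \cite{D80,DG}, see also \cite[Chapter VI]{L}. Almost surely $e_t/t\to\inf_sg_s/s$, and this limit vanishes at $\mu_c$. Hence
\begin{equation}\label{crit}
g_t\geq0\quad\mbox{and}\quad e_t/t\to0\mbox{ a.s.},\qquad\mbox{if }\mu=\mu_c .
\end{equation}
If $\mu>\mu_c$ and $\rho$ is the extinction time of $\xi^{\{0\}}$, then for some $a>0$,
\begin{equation}\label{super}
\pr(t<\rho<\infty)\leq Ce^{-ct},\qquad \pr(e_t<at)\leq Ce^{-ct}.
\end{equation}
Also, for $\mu>\mu_c$ and every $b>0$ (see the proof of Theorem 9 in \cite{DG}),
\begin{equation}\label{dens}
t^{-1}\big|\xi_t^{\Z}\cap[-bt,bt]\big|\to2b\theta\quad\mbox{a.s.}
\end{equation}

\subsection{Coupling results}

Let $\Omega=\{B\subset\Z_-:0\in B\}$, which is compact in the product topology. For $B\in\Omega$ let $\chi_t^B$ be the infected set of the process started with state $1$ on $B$, state $0$ on $\Z_-\setminus B$, and state $-1$ on $[1,\infty)$. Its effective extra arrows all point to positive sites. Write $\chi^0=\chi^{\{0\}}$, and let $\beta_0$ be the probability that $\chi^0$ survives.

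Call a configuration \textit{admissible} if the origin is in state $1$ and all positive sites are in state $-1$. Part (a) below is the substitute for monotonicity used in \cite{FZ}.

\begin{lem}\label{coup}
(a) Let $J_t$ be the infected set of a process with admissible initial configuration. While $\chi_t^0\neq\emptyset$, we have $J_t\cap[\min\chi_t^0,\infty)=\chi_t^0$.

(b) While $I_t\neq\emptyset$, we have $r_t\geq e_t$ and $\xi_t^{\Z}\cap[l_t,r_t]\subset I_t$.
\end{lem}

\begin{proof}
(a) We check that the two configurations always agree on $[\ell,\infty)$, where $\ell=\min\chi^0_t$. Marks within this half-line act in the same way on both. Marks pointing into it have no effect, because $\ell$ is infected. In the process $\chi^0$ the site $\ell-1$ is in state $0$, so $\ell$ can decrease only through an ordinary arrow from $\ell$ to $\ell-1$. After such an arrow $\ell-1$ is infected in both processes.

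(b) A path from $\Z_-\times\{0\}$ to $(y,t)$ with $y\geq l_t$ meets an infection line from $(0,0)$ to $(l_t,t)$. Hence $\xi_t^{\Z_-}\cap[l_t,\infty)\subset I_t$. This inclusion and its mirror image give both claims.
\end{proof}

\begin{definition}\label{deftrial}
For a process with admissible initial configuration, let $X_t$ be the rightmost infected site, $R_t=\sup_{s\leq t}X_s$ and $\tau_k=\inf\{t:X_t=k\}$ for $k\geq0$. If $\tau_k<\infty$, let $\chi^{[k]}$ be the copy of $\chi^0$ started from the space-time point $(k,\tau_k)$.

The \textit{trials from level $k$} are defined as follows. The first is $\chi^{[k]}$. If a trial dies at time $t$, the next is $\chi^{[R_t+1]}$, provided that this level is reached.
\end{definition}

By Lemma \ref{coup}(a), while $\chi^{[k]}$ is alive it is contained in the infected set and its rightmost site is $X_t$. By the strong Markov property each trial survives with probability $\beta_0$, given the past at its start. Note also that $X_t$ increases only by unit jumps, at rate at most $\lambda$.

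\section{Critical estimates}\label{S3}

In this section $\mu=\mu_c$, and extra arrows play no role. A box $[a,b]\times[s,t]$ is crossed \textit{vertically} if a path inside it joins its bottom to its top. It is crossed \textit{horizontally} if a path inside it joins one side to the other. Let $V(n,t)$ and $H(n,t)$ be the probabilities that $[0,n]\times[0,t]$ is crossed vertically and from left to right, respectively. Horizontal crossing does not depend on the recovery marks on the two sides. Independence therefore gives, for integers $k\geq1$,
\begin{equation}\label{subm}
V(n,kt)\leq V(n,t)^k,\qquad H(kn,t)\leq H(n,t)^k .
\end{equation}

The next proposition is the box-crossing property. It is proved in \cite{DTT} for oriented percolation, and its extension to the contact process is stated there without details. We give a proof, which follows their method.

\begin{prop}\label{box}
There is a nondecreasing function $h:\{1,2,\dots\}\to(0,\infty)$ with the following properties.

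(a) There are $C$ and an integer $L\geq3$ such that $h(2m)\leq Ch(m)$ and $h(Lm)\geq3h(m)$ for all $m$.

(b) $\inf_mH(3m,h(m))>0$.

(c) For each $K\geq1$ there is $c_K>0$ such that
\[
c_K\leq V(n,t)\leq1-c_K,\qquad H(n,t)\leq1-c_K,
\]
whenever $n\geq8$, $m/K\leq n\leq Km$ and $h(m)\leq t\leq Kh(m)$.
\end{prop}

\begin{proof}
The function $s\mapsto H(7m,2s)-V(8m,s)$ rises continuously from $-1$ to $1$, and is nonincreasing in $m$. Its least zero $s=s(m)$ is therefore nondecreasing in $m$. Put $p=H(7m,2s)=V(8m,s)$.

Call a probability, or its event, \textit{large} if it is at least $f(p)$, where $f$ is an increasing homeomorphism of $[0,1]$ that does not depend on $m$. An intersection of boundedly many large increasing events is large. If a union of boundedly many increasing events is large, then so is one of them.

\textit{Step 1. For some $u\in\{s/6,2s\}$, both $H(7m,u)$ and $V(8m,6u)$ are large.} Cut $[0,2s]$ into intervals of length $v=s/18$. By the square root trick and time translation, for some $0\leq j<36$ the following event is large: $[0,7m]$ has a left to right crossing that starts during $[0,v]$ and ends during $[jv,(j+1)v]$. If $j\leq2$, take $u=s/6$.

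If $j\geq3$, shift this event in time by $i(j-1)v$, for $i=0,1,\dots$, and reflect it in the middle of the strip for odd $i$. The resulting crossings $\gamma_i$ satisfy
\[
\mbox{start of }\gamma_{i+1}\ \leq\ \mbox{end of }\gamma_i\ \leq\ \mbox{start of }\gamma_{i+2}.
\]
Since $\gamma_{i+1}$ starts on the side where $\gamma_i$ ends, these two meet, and the meetings occur in order. Boundedly many of them produce a vertical crossing of duration $12s$, so we may take $u=2s$.

\textit{Step 2. Either $V(6m,2u)$ or $H(9m,3u)$ is large.} During $[u,3u]$, a vertical crossing of $[-4m,4m]\times[0,3u]$ stays in $[-4m,2m]$, or stays in $[-2m,4m]$, or visits both $-2m$ and $2m$. We may thus assume that the event $U$ that there is a crossing of the third kind is large.

Let $T$ be the first time at which a right to left crossing of $[0,7m]$ is completed, and suppose that $T\leq u$. Extend each crossing completed at $T$ back to time $0$ by the constant $7m$. The resulting finite family of functions is closed under minima, so it has a least element $\gamma$. Let $D=\{(x,t):t\leq T,\ |x|\leq\gamma(t)\}$. Say that a mark belongs to $D$ if it lies in the closure of $D$, with both ends in the case of an arrow.

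Changing the other marks does not change $\gamma$. Indeed, the minimum of $\gamma$ and any new crossing completed by time $T$ stays in $D$, and so was already a crossing. The marks belonging to $D$ thus occupy a stopping set. By the strong Markov property of Poisson processes \cite[Appendix A]{LPY}, given $\gamma$ the other marks have their original Poisson law.

For a fixed $\gamma$, let $Y_\gamma$ be the event that a path leaves the closed graph of $\gamma$, stays outside $D$, and visits $-2m$ by time $3u$. A path realizing $U$ starts in $D$ and leaves it for the last time, by time $u$, from the graph of $\gamma$ or of $-\gamma$. So $U$ is contained in the union of $Y_\gamma$ and its mirror image. Following $\gamma$ and then a path realizing $Y_\gamma$ leads from $7m$ to $-2m$. Hence
\[
H(9m,3u)\geq H(7m,u)\big(1-\sqrt{1-\pr(U)}\big).
\]

\textit{Step 3. $H(24m,108s)$ is large, and so is $V(8m,Ks)$ for each fixed $K$.} By Steps 1 and 2, $V(am,2w)$ and $H((a+1)m,w)$ are large for $(a,w)=(6,u)$ or for $(a,w)=(8,3u)$. Left to right crossings of the boxes $[im,(i+a+1)m]\times[iw,(i+1)w]$ are linked by vertical crossings of the boxes $[(i+1)m,(i+a+1)m]\times[iw,(i+2)w]$. Taking $0\leq i<18$ gives the first claim. Vertical crossings of the boxes $[0,am]\times[iw,(i+2)w]$ are linked if each overlap of consecutive boxes is crossed horizontally in both directions. This gives the second claim.

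\textit{Step 4. For each integer $K$ there is $C_K$ such that}
\begin{equation}\label{easy}
\max\{V(Km,s),H(7m,Ks)\}\leq1-(1-p)^{C_K}.
\end{equation}
A vertical crossing of $[0,Km]\times[0,s]$ stays in some strip $[im,(i+8)m]$ or crosses some strip $[im,(i+7)m]$ horizontally. A horizontal crossing of $[0,7m]\times[0,Ks]$ takes place within some $[is,(i+2)s]$ or lasts throughout some $[is,(i+1)s]$. In each case one of boundedly many increasing events of probability at most $p$ occurs. Apply Harris--FKG to their complements.

\textit{Step 5. The number $p$ is bounded away from $0$ and $1$.} For any $n$ and $t$,
\begin{equation}\label{edgebox}
\parbox{0.82\textwidth}{if $e_t>-n$, then during $[0,t]$ either $[-2n,n]$ is crossed vertically, or one of $[-2n,-n]$ and $[0,n]$ is crossed from left to right.}
\end{equation}
Take $n=7m$ and $q=\pr(e_s>-n)$. By \eqref{easy} and \eqref{edgebox}, $q\leq Cp$. By \eqref{crit} and \eqref{subm},
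\[
0\leq g_s/n\leq-(1-q)+q+\sum_{k\geq1}p^k .
\]
This bounds $p$ from below.

Now take $n=8m$ and $t=108s$. For $i+j$ even, declare $(i,j)$ open if $[2in,(2i+1)n]\times[jt,(j+2)t]$ is crossed vertically and if, during $[(j+1)t,(j+2)t]$, the strip $[2in,(2i+3)n]$ is crossed from left to right and the strip $[(2i-2)n,(2i+1)n]$ from right to left. An infinite open sequence with steps $(\pm1,1)$ yields an infinite path. The range of dependence does not depend on $m$. If $p$ were close enough to $1$, Step 3 and \cite[Theorem 4.1]{D95} would give such a sequence with positive probability. This contradicts extinction at $\mu_c$.

\textit{Step 6.} Put $h(m)=108s(m)$. Then (b) follows from Steps 3 and 5. If $s(2m)\geq ks(m)$, then
\[
c\leq V(16m,s(2m))\leq V(16m,s(m))^k ,
\]
which bounds $k$ by \eqref{easy}. If $s(Lm)\leq3s(m)$, then
\[
c\leq H(7Lm,2s(Lm))\leq H(7m,6s(m))^L ,
\]
which bounds $L$. This proves (a). The upper bound on $V$ in (c) follows from \eqref{easy}. For the other two bounds apply Steps 3--5 to $m'=\lfloor n/8\rfloor$, noting that by (a) the ratio $t/s(m')$ is bounded in terms of $K$.
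\end{proof}

From now on $h$ and $L$ are fixed, and $h_j=h(L^j)$.

\begin{lem}\label{edge}
For $m\geq8$ we have $\pr(e_{h(m)}\leq-m)\geq c$ and $\E[(e^*_{h(m)})^2]\leq Cm^2$. Moreover $e_t^*\to\infty$ almost surely.
\end{lem}

\begin{proof}
The first bound follows from \eqref{edgebox} and Harris--FKG. The second follows from $\pr(e^*_{h(m)}\geq km)\leq H(m,h(m))^k$. Finally, $e^*_{2h(m)}\geq m$ if $[-2m,-m]\times[0,2h(m)]$ is crossed vertically and $[-2m,m]\times[h(m),2h(m)]$ is crossed from left to right. For $m=L^j$, $j\geq2$, these events concern disjoint regions and have probability at least $c$. So infinitely many of them occur.
\end{proof}

For $B\in\Omega$, we measure the contribution of the particle at the origin by
\[
\Delta_t(B)=\sum_{x\in\Z}\pr\big(\max\xi_t^{B\setminus\{0\}}<x\leq\max\xi_t^B\big),\qquad
\Delta(B)=\liminf_{T\to\infty}\frac1T\int_0^T\Delta_t(B)\,dt .
\]
For infinite $B$, $\Delta_t(B)$ is the expected difference of the two maxima.

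\begin{definition}
Given $\delta\in(0,1)$ and $m$, put $d=\lfloor\delta m\rfloor$. Let $\HH_m$ be the set of $B\in\Omega$ that miss some interval $[-b-d,-b]\subset[-2m,-m]$. Such a $B$ has a \textit{hole at scale $m$}.
\end{definition}

\begin{prop}\label{gain}
For every sufficiently small $\delta$ there are $c_\delta>0$ and $j_0$ such that, for all $B\in\Omega$,
\[
\Delta(B)\geq c_\delta\,\big|\{j\geq j_0:B\in\HH_{L^j}\}\big| .
\]
\end{prop}

\begin{proof}
Let $S_t=\xi_t^{\Z_+}$. By self-duality, the set of $z$ such that a path joins $(z,0)$ to $[x,\infty)\times\{t\}$ has the law of $x+S_t$. Therefore
\[
\Delta_t(B)=\E\big|\{y:(S_t-y)\cap B=\{0\}\}\big| .
\]
Suppose that $B$ misses $[-b-d,-b]\subset[-2m,-m]$. Let $G_t$ be the event that some $y\in S_t$ satisfies
\[
\emptyset\neq S_t\cap(-\infty,y)\subset[y-b-d,y-b].
\]
Such a $y$ is counted in the formula for $\Delta_t(B)$. It satisfies $y-\min S_t\in[m,2m]$, so different scales $m=L^j$ give different points $y$. It thus suffices to show that, uniformly in $b$ and in large $m$,
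\begin{equation}\label{Gt}
\liminf_{T\to\infty}\frac1T\int_0^T\pr(G_t)\,dt\geq c_\delta .
\end{equation}

Write $h=h(m)$, $w=\lfloor d/5\rfloor$, $Z_t=\min S_t-\min S_{t+h}$ and $q_t=\pr(Z_t\geq w)$. Since $S_t\subset[\min S_t,\infty)$, the variable $Z_t$ is stochastically smaller than $e_h$. Lemma \ref{edge} and the Cauchy--Schwarz inequality give
\[
g_{t+h}-g_t=\E Z_t\leq w+Cm\sqrt{q_t}-cm ,
\]
with $c,C$ independent of $\delta$. By \eqref{crit}, the integral of the left side over $[0,T]$ is at least $-\int_0^hg_t\,dt$. For small $\delta$ we have $w\leq cm/2$, and Jensen's inequality yields
\begin{equation}\label{qt}
\liminf_{T\to\infty}\frac1T\int_0^Tq_t\,dt\geq q
\end{equation}
for some $q>0$ independent of $m$.

Now fix $t$, and use coordinates in which $(\min S_t,t)$ is the space-time origin. Put $a=b+2w$, $\Gamma_1=[-w,0]$ and $\Gamma_2=[a,a+w]$, noting that $a+2w\leq2m$. Let $E$ be the event that
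\begin{itemize}
\item $Z_t\geq w$;
\item $\Gamma_1\times[0,3h]$ and $\Gamma_2\times[0,3h]$ are crossed vertically;
\item $[-w,a+w]\times[h,2h]$ is crossed from left to right.
\end{itemize}
Given $\F_t$ these events are increasing. So $\pr(E)\geq c_1q_t$ by Proposition \ref{box}, with $c_1=c_1(\delta)>0$. On $E$, a path responsible for $Z_t\geq w$ meets the crossing of $\Gamma_1$ by time $h$. The horizontal crossing then leads from that crossing to the crossing of $\Gamma_2$. Hence $S_{t+3h}$ meets both $\Gamma_1$ and $\Gamma_2$.

Choose an integer $K=K(\delta)$ with $H(m,2h)^K\leq c_1q/2$ for all $m\geq8$. Let $E'$ be the event that $E$ occurs and $[-Km,0]\times[0,2h]$ is not crossed from right to left. Then $\pr(E')\geq c_1(q_t-q/2)$, and $S_{t+2h}\subset(-Km,\infty)$ on $E'$.

Let $E''$ be the event that, during $[2h,3h]$, neither $[-2Km,-w-1]$ nor $[1,a-1]$ is crossed vertically, and none of
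\[
[-2Km,-Km],\qquad[-2w,-w-1],\qquad[1,w],\qquad[a-w,a-1]
\]
is crossed horizontally. During this period $E'$ involves only marks within $\Gamma_1$ and $\Gamma_2$, so $E''$ is independent of $E'$. By Harris--FKG and Proposition \ref{box}(c), $\pr(E'')\geq c_2=c_2(\delta)>0$ for large $m$.

On $E'\cap E''$ the set $S_{t+3h}$ misses $(-\infty,-2w]$ and $[w,a-w]$, since a path ending there would make one of the forbidden crossings. Let $y$ be its least point beyond $a-w$, so that $y\leq a+w$. The points to the left of $y$ form a nonempty subset of $(-2w,w)$. Their distances from $y$ lie in $[a-2w,a+3w]\subset[b,b+d]$. Thus
\[
\pr(G_{t+3h})\geq c_1c_2(q_t-q/2),
\]
and \eqref{Gt} follows from \eqref{qt}.
\end{proof}

\section{Main Results}\label{S4}

We deduce Theorem \ref{main} from the regeneration theorem below. Its critical case is prepared in Subsection \ref{S41}, and its proof is completed in Subsection \ref{S42}.

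\begin{thm}\label{regen}
Let $\lambda>\mu\geq\mu_c$. Then $\beta\geq\beta_0>0$. Conditional on survival of $\zeta^O$, there are random levels $K_0<K_1<\cdots$ with finite hitting times $T_n=\tau_{K_n}$ such that the cycles
\[
(r_{T_n+t}-K_n)_{0\leq t\leq T_{n+1}-T_n},\qquad n\geq0,
\]
are i.i.d. The mean of $K_1-K_0$ is at most $1/\beta_0$, and $r_t/R_t\to1$ almost surely. If $\mu>\mu_c$, the duration of a cycle and its largest absolute value have exponential tails.
\end{thm}

\subsection{Survival at criticality}\label{S41}

In this subsection $\lambda>\mu=\mu_c$, and we prove the following.

\begin{prop}\label{surv}
We have $\beta_0>0$. Almost surely on survival of $\chi^0$, its rightmost site satisfies $X_t/R_t\to1$.
\end{prop}

We write $\pr_B$ when the process considered is $\chi=\chi^B$, and $\pr_-$ when $B=\Z_-$. With the notation of Definition \ref{deftrial}, put
\[
W_k=\tau_{k+1}-\tau_k,\qquad B_k=\chi_{\tau_k}-k\in\Omega .
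\]
We call $[\tau_k,\tau_{k+1})$ the $k$th \textit{wait}. Under $\pr_-$ we have $X_t\geq e_t$. So all $\tau_k$ are finite by Lemma \ref{edge}, and $(B_k)$ is a Markov chain.

\begin{lem}\label{budget}
Let $\varepsilon=1-\mu/\lambda$. Then $\sum_{k=1}^n\E_-\Delta(B_k)\leq n/\varepsilon$ for all $n$.
\end{lem}

\begin{proof}
Let $A^k_t$ be the process that equals $\chi_t$ up to and including time $\tau_k$, and then evolves as a contact process, ignoring extra arrows. Thus $A^0=\xi^{\Z_-}$, and $g_t\leq\E_-\max A_t^k\leq\lambda t$.

The mark that first infects $k$ is an extra arrow with probability $\varepsilon$, independently of $(\tau_k,B_k)$. This is because the evolution up to $\tau_k$ does not depend on the types of the marks from $k-1$ to $k$. If the mark is an ordinary arrow, then $A^k=A^{k-1}$. Otherwise the two agree before $\tau_k$, and then are contact processes started from $k+B_k$ and $k+(B_k\setminus\{0\})$. Summing over $k$,
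\[
\varepsilon\sum_{k=1}^n\E_-\big[\Delta_{t-\tau_k}(B_k);\tau_k\leq t\big]=\E_-\max A_t^n-g_t\leq n+\E_-g_{(t-\tau_n)^+}-g_t .
\]
The inequality holds because $A^n_{t\wedge\tau_n}\subset(-\infty,n]$. Since $g\geq0$ and $g_0=0$, we have $\int_0^Tg_{(t-\tau_n)^+}\,dt\leq\int_0^Tg_t\,dt$. Average over $t\in[0,T]$, let $T\to\infty$, and apply Fatou's lemma.
\end{proof}

The next lemma expresses that long waits create holes. Given $m$, let
\[
N(t)=|\{0\leq k<m:W_k>t\}| .
\]

\begin{lem}\label{waits}
There is a constant $C_1$ with the following property. Given $\kappa>0$, if $\delta$ is small enough and then $m$ is large enough,
\[
\E_BN(3h(m))\leq C_1\pr_B(B_m\in\HH_m)+\kappa\,\E_BN(h(m))
\]
for all $B\in\Omega$ with $\pr_B(\tau_m<\infty)=1$.
\end{lem}

\begin{proof}
Write $h=h(m)$. Call a time $t$ \textit{active} if $t\leq\tau_m$ and $X_t\geq-m$. Given a stopping time $T$, cut $[T,\infty)$ into \textit{slots} $[T+jh,T+(j+1)h)$, $j\geq0$. A slot is active if it contains an active time. Let $A(T)$ be the number of active slots.

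\textit{Step 1. There is $C_1$, independent of $m\geq8$, $B$ and $T$, such that}
\begin{equation}\label{slots}
\E_B[A(T)\mid\F_T]\leq C_1\quad\mbox{on }\{T<\infty\}.
\end{equation}
Let $\mathcal G(s)$ be the event that $[-2m,-m]\times[s,s+3h]$ is crossed vertically, and that $[-2m,m]$ is crossed from left to right both during $[s,s+h]$ and during $[s+2h,s+3h]$. It is increasing, and has probability at least some $c>0$ by Proposition \ref{box}. We claim that
\begin{equation}\label{net}
\parbox{0.82\textwidth}{if $\mathcal G(s)$ occurs and $X_t\geq-m$ for some $t\in[s+h,s+2h]$, then $\tau_m\leq s+3h$.}
\end{equation}
To see this, take an infection line ending at $(X_t,t)$. We may assume that it stays to the left of $m$. If it meets the vertical crossing, the infection passes along that crossing to the second horizontal one and reaches $m$. Otherwise the line is to the right of the vertical crossing throughout $[s,t]$. It then meets the first horizontal crossing, and again $m$ is reached.

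We work conditionally on $\F_T$. Suppose that slot $j\geq1$ is active and slot $j-1$ is not, and put $s=T+(j-1)h$. Then $s<\tau_m$, and no extra arrow is effective between $s$ and the first active time of slot $j$. Hence some path from $\chi_s\times\{s\}$ is in $[-m,\infty)$ at a time in $[s+h,s+2h]$. Given $\F_s$ this last event is increasing, so Harris--FKG and \eqref{net} give
\[
c\,\pr(\mbox{slot $j$ is active and slot $j-1$ is not})\leq\pr(s<\tau_m\leq s+3h).
\]
Summing over $j$, the expected number of maximal runs of consecutive active slots is at most $1+3/c$.

Next, the event $\mathcal G(T+(j+1)h)$ is independent of whether slot $j$ is active. If it occurs, then by \eqref{net} one of the slots $j+2$ and $j+5$ is inactive. An active slot $j$ is then among the last five of its run. Hence $c\,\E A(T)\leq5(1+3/c)$, which proves \eqref{slots}.

\textit{Step 2. Holes are present at all times of a slot with high probability.} Let $d=\lfloor\delta m\rfloor\geq8$ and $h'=h(d)\leq h$. Call a box $[x,x+3d]\times[u,u+2h']$ \textit{blocked} if its lower half is not crossed vertically, and neither its left third nor its right third is crossed horizontally. This has probability at least some $c>0$ independent of $d$. No effective extra arrow points into $\Z_-$. So if a blocked box has $x+3d\leq0$, then $[x+d,x+2d]$ contains no infected site during $[u+h',u+2h']$.

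Let $\mathcal U(s)$ be the event that, for some integer $0\leq i\leq2h/h'$, the region $[-m,0]\times[s+ih',s+(i+2)h']$ contains no blocked box. Proposition \ref{box}(a) gives $h/h'\leq C\delta^{-C}$. Considering disjoint boxes, we obtain
\[
\pr(\mathcal U(s))\leq C\delta^{-C}(1-c)^{\lfloor1/(4\delta)\rfloor}=:\kappa'(\delta),
\]
and $\kappa'(\delta)\to0$ as $\delta\to0$. Outside $\mathcal U(s)$, the strip $[-m,0]$ is not crossed horizontally during $[s,s+h']$. Also, at each time in $[s+h',s+2h]$ it contains an uninfected interval of length $d$.

\textit{Step 3.} For $t>0$ let $T(t)=\tau_k+t$, where $k<m$ is the first index with $W_k>t$, and let $T(t)=\infty$ if there is none. This is a stopping time. The waits counted by $N(3h)$ end at active times, in different slots after $T(3h)$. So by \eqref{slots},
\begin{equation}\label{N3}
\E_BN(3h)\leq C_1\pr_B(N(3h)\geq1).
\end{equation}

Now use the slots after $T(h)$, and let $\sigma_j$ be the first active time of slot $j$, if there is one. On $\{N(3h)\geq1\}$ we have $\tau_m\geq T(h)+2h$, so $\tau_m$ lies in a slot $j\geq1$. Put $\sigma=\sigma_{j-1}$ if slot $j-1$ is active, and $\sigma=\sigma_j$ otherwise. Then $\tau_m\leq\sigma+2h$.

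Suppose that $\mathcal U(\sigma)$ fails. If $\sigma$ is the initial time of slot $j-1$, then $\tau_m\geq\sigma+h\geq\sigma+h'$. If not, then $X_t<-m$ just before $\sigma$, so $X_\sigma=-m$. The infection must then cross $[-m,0]$ after $\sigma$, and again $\tau_m\geq\sigma+h'$. In both cases Step 2 gives $B_m\in\HH_m$. By the strong Markov property at the times $\sigma_j$, and by \eqref{slots},
\begin{align*}
\pr_B(N(3h)\geq1,\ B_m\notin\HH_m)&\leq\sum_j\pr_B(\mbox{slot $j$ is active},\ \mathcal U(\sigma_j))\\
&\leq\kappa'(\delta)C_1\pr_B(T(h)<\infty)\leq\kappa'(\delta)C_1\E_BN(h).
\end{align*}
Combine this with \eqref{N3}, taking $\delta$ so small that $C_1^2\kappa'(\delta)\leq\kappa$.
\end{proof}

\begin{lem}\label{stat}
There is a probability measure $\pi$ on $\Omega$ such that, under $\pr_\pi$, all $\tau_k$ are finite, the chain $(B_k)$ is stationary, and
\begin{equation}\label{sum}
\sum_jL^j\,\pr_\pi(W_0>h_j)<\infty .
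\end{equation}
\end{lem}

\begin{proof}
Let $\pi_n$ be the average of the laws of $B_1,\dots,B_n$ under $\pr_-$, and let $\pi$ be a subsequential weak limit. Limits in $n$ are taken along this subsequence. The indicator of $\HH_m$ is continuous. So is $B\mapsto\E_B[F(B_1);W_0\leq t]$ for continuous $F$, because distant sites are unlikely to influence a fixed finite set by time $t$.

Take $\kappa=1/(2L)$, and fix $\delta$ small enough for both Lemma \ref{waits} and Proposition \ref{gain}. That proposition and Lemma \ref{budget} give $\sum_{j\geq j_0}\pi_n(\HH_{L^j})\leq1/(c_\delta\varepsilon)$ for all $n$. Hence
\begin{equation}\label{holes}
\sum_j\pi(\HH_{L^j})<\infty .
\end{equation}
Apply Lemma \ref{waits} to $B=B_k$, take expectations under $\pr_-$, and average over $1\leq k\leq n$. Shifting $k$ by a fixed amount does not affect the limits of these averages. So for large $m$,
\[
m\,\pr_\pi(W_0>3h(m))\leq C_1\pi(\HH_m)+\frac{m}{2L}\,\pr_\pi(W_0>h(m)).
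\]
Let $a_j$ be the $j$th term of \eqref{sum}. Since $h_{j+1}\geq3h_j$, for large $j$ we get
\[
a_{j+1}\leq LC_1\pi(\HH_{L^j})+a_j/2 .
\]
Together with \eqref{holes} this proves \eqref{sum}. In particular $\pr_\pi(W_0<\infty)=1$.

Finally, for continuous $F\geq0$,
\[
\E_\pi[F(B_1);W_0\leq t]\leq\lim_n\E_{\pi_n}F(B_1)=\int F\,d\pi .
\]
Letting $t\to\infty$, the law of $B_1$ under $\pr_\pi$ is at most $\pi$. Both are probability measures, so they are equal.
\end{proof}

\begin{lem}\label{outrun}
Almost surely under $\pr_\pi$, we have $X_t/R_t\to1$ and $e^*_t/R_t\to0$.
\end{lem}

\begin{proof}
Let $M_k=k-\inf\{X_t:\tau_k\leq t<\tau_{k+1}\}$, and let $m\geq8$. Consider the first time before $\tau_1$ at which $X_t\leq-m$. With conditional probability at least $c$, the strip $[-m,0]$ is not crossed from left to right in the next $h(m)$ units of time. So
\[
c\,\pr_\pi(M_0\geq m)\leq\pr_\pi(W_0>h(m)),
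\]
and \eqref{sum} gives $\E_\pi M_0<\infty$. By stationarity and the Borel--Cantelli lemma, $M_k/k\to0$. This is the first claim.

For the second claim it suffices to show that $e^*_{\tau_n}/n\to0$. As $e^*$ and $\tau_n$ are dependent, we cut time into pieces whose lengths are known at their start. Fix $J\geq2$ and put $s_0=0$. Given $s_i$, define
\[
k(i)=R_{s_i},\qquad j(i)=\min\{j\geq J:s_i-\tau_{k(i)}<h_j\},\qquad s_{i+1}=s_i+h_{j(i)} .
\]
We call $[s_i,s_{i+1}]$ a piece of type $j(i)$. At most one piece of each type starts in a given wait. A piece of type $j>J$ can start in the $k$th wait only if $W_k>h_{j-1}$. Throughout a piece of type $J$ the current wait has lasted at most $2h_J$. So the number of pieces of type $J$ that start before $\tau_n$ is at most $1+\sum_{k<n}\min(W_k,2h_J)/h_J$.

At time $s_i$ start a contact process from $(-\infty,e^*_{s_i}]$, and let $Y_i\geq0$ be the largest advance of its right edge during the piece. Then
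\begin{equation}\label{pieces}
e^*_{\tau_n}\leq\sum_{i:k(i)<n}Y_i ,
\end{equation}
and given $\F_{s_i}$ the variable $Y_i$ has the law of $e^*_{h_{j(i)}}$.

The function $\phi(t)=\E e_t^*$ is nondecreasing and subadditive, and $\phi(h_j)\leq CL^j$ by Lemma \ref{edge}. Also $\phi(t)/t\to0$, by \eqref{crit} and because $e^*$ is dominated by a Poisson process. The counts above give
\begin{equation}\label{comp}
\sum_{i:k(i)<n}\phi(h_{j(i)})\leq\phi(h_J)+\sum_{k<n}\psi_J(W_k),
\end{equation}
where
\[
\psi_J(w)=\frac{\phi(h_J)}{h_J}\min(w,2h_J)+\sum_{j>J}\phi(h_j)1_{\{w>h_{j-1}\}} .
\]
The first term tends to $0$ as $J\to\infty$. It is at most $2\phi(w)$ by monotonicity and subadditivity, and $\E_\pi\phi(W_0)<\infty$ by \eqref{sum}. Using dominated convergence for the first term and \eqref{sum} for the second,
\begin{equation}\label{psi}
\E_\pi\psi_J(W_0)\to0\quad\mbox{as }J\to\infty .
\end{equation}

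It remains to control the centred variables $Y_i'=Y_i-\phi(h_{j(i)})$. Call piece $i$ \textit{regular} if $j(i)=J$ or $L^{j(i)}\leq k(i)+1$; this is decided at time $s_i$. The expected number of other pieces is at most $\sum_{j>J}L^j\pr_\pi(W_0>h_{j-1})<\infty$. By Lemma \ref{edge} and \eqref{sum},
\[
\E_\pi\sum_{i\text{ regular}}\frac{(Y_i')^2}{(k(i)+1)^2}\leq CL^{2J}+C\sum_{j>J}L^{2j}\,\pr_\pi(W_0>h_{j-1})\sum_{k\geq L^j}\frac1{k^2}<\infty .
\]
The martingale convergence theorem shows that $\sum_iY_i'/(k(i)+1)$ converges almost surely. By Kronecker's lemma, $n^{-1}\sum_{i:k(i)<n}Y_i'\to0$. Now \eqref{pieces}, \eqref{comp} and the ergodic theorem for the stationary sequence $(W_k)$ give
\[
\E_\pi\Big[\limsup_ne^*_{\tau_n}/n\Big]\leq\E_\pi\psi_J(W_0).
\]
Let $J\to\infty$ and use \eqref{psi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surv}]
Suppose that $\beta_0=0$, and run the trials from level $0$ under $\pr_\pi$. All of them die, and their extinction times tend to infinity. Let $t$ be one of these times.

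Every site of $\chi_t$ is reached by a path from $\Z_-\times\{0\}$ or from a point $(k,\tau_k)$ with $1\leq k\leq R_t$. Each such point is infected in one of the trials started so far, and so is every path leaving it. These trials are all dead at time $t$. Hence $\chi_t\subset\xi_t^{\Z_-}$, and $X_t\leq e_t$. For large $t$ this contradicts Lemma \ref{outrun}. Therefore $\beta_0>0$.

On survival of $\chi^0$, its rightmost site coincides with that of $\chi^B$ for every $B\in\Omega$, by Lemma \ref{coup}(a). So the second claim also follows from Lemma \ref{outrun}.
\end{proof}

\subsection{Break points}\label{S42}

\begin{definition}
A level $k\geq0$ is a \textit{break point} if $\tau_k<\infty$ and $\chi^{[k]}$ survives. The break points of $\zeta^O$, in increasing order, are denoted by $K_0,K_1,\dots$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{regen}]
We have $\beta_0>0$, by Proposition \ref{surv} if $\mu=\mu_c$, and because $\chi^0\supset\xi^{\{0\}}$ if $\mu>\mu_c$. The existence of a break point implies survival of $\zeta^O$, so $\beta\geq\beta_0$. Conversely, on survival all $\tau_k$ are finite, by Lemma \ref{coup}(b) and because $e_t^*\to\infty$. The trials from any level then almost surely produce a break point. So all $K_n$ are finite on survival.

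Let $k$ be a break point and let $j<k$. If $\chi^{[j]}$ is alive at $\tau_k$, it reaches $k$ for the first time then, and by Lemma \ref{coup}(a) it contains $\chi^{[k]}$ from then on. Thus $j$ is a break point if and only if $\chi^{[j]}$ is alive at $\tau_k$. Consequently
\[
\{K_n=k\}=F_{n,k}\cap\{\chi^{[k]}\mbox{ survives}\}\quad\mbox{for some }F_{n,k}\in\F_{\tau_k},
\]
and on this event the earlier cycles are determined by $\F_{\tau_k}$. The later cycles are determined by the marks seen from $(k,\tau_k)$, since $r_t$ is the rightmost site of $\chi^{[k]}$.

Let $\mathbf Q=\pr(\,\cdot\mid\chi^0\mbox{ survives})$. By the strong Markov property, the future marks seen from $(K_n,T_n)$ have law $\mathbf Q$ and are independent of the earlier cycles. So the cycles are i.i.d. Under $\mathbf Q$ we have $K_0=0$, and
\[
\mathbf Q(k\mbox{ is a break point})=\pr(\chi^0\mbox{ reaches }k)\geq\beta_0 .
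\]
By the elementary renewal theorem the mean spacing is at most $1/\beta_0$. For $\mu=\mu_c$, Proposition \ref{surv} applied after $T_0$ gives $r_t/R_t\to1$, which completes this case.

Let $\mu>\mu_c$. On survival of $\chi^0$, the process $\chi^{\Z_-}$ has the same rightmost site and the same break points. As this event has positive probability, it suffices to prove the tail bounds under $\pr_-$, for the first break point $K\geq1$ and the trajectory up to $\tau_K$.

Put $k_1=1$. Start a contact process from $(k_i,\tau_{k_i})$, and if it dies at time $\rho_i$, put $k_{i+1}=R_{\rho_i}+1$. If it survives, then $k_i$ is a break point, so $K\leq k_i$. Given $\F_{\tau_{k_i}}$, the probability of $\{\rho_i<\infty\}$ is a constant less than $1$. The probability of $\{\rho_i<\infty,\ k_{i+1}-k_i>x\}$ is at most $Ce^{-cx}$, by \eqref{super} and because $R$ jumps at rate at most $\lambda$. Hence for some $b>0$ and $q<1$,
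\[
\E_-\big[e^{b(k_{i+1}-k_i)};\rho_i<\infty\mid\F_{\tau_{k_i}}\big]\leq q .
\]
It follows that $\E_-e^{bK}\leq e^b/(1-q)$. Next, with $a$ as in \eqref{super},
\[
\pr_-(\tau_K>t)\leq\pr_-(K>at)+\pr(e_t<at)\leq Ce^{-ct}.
\]
Since $X_{\tau_K}>0$, the quantity $\sup_{t\leq\tau_K}|X_t|$ is at most the number of upward jumps of $X$ by time $\tau_K$. If this number exceeds $x$, then either $\tau_K>x/(2\lambda)$, or there are more than $x$ upward jumps by time $x/(2\lambda)$. Both events have probability at most $Ce^{-cx}$. These bounds and the Borel--Cantelli lemma also give $r_t/R_t\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S43}

As recalled in the introduction, $\beta=0$ for $\mu<\mu_c$ and $\beta>0$ for $\mu>\mu_c$. If $\lambda\leq\mu=\mu_c$, the infected set is dominated by the critical contact process, so $\beta=0$. If $\lambda>\mu=\mu_c$, then $\beta>0$ by Theorem \ref{regen}. This proves the criterion \eqref{region}.

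For $\lambda\leq\mu$, parts \textit{(i)}, \textit{(iii)} and \textit{(iv)} are in \cite[Theorem 1.1]{T}, so in proving them we assume that $\lambda>\mu$. Let $\bar\E$ denote expectation conditional on survival, and put
\[
\alpha=\bar\E(K_1-K_0)\big/\bar\E(T_1-T_0),
\]
which is $0$ if the denominator is infinite.

\begin{proof}[Proof of (i)]
For $T_n\leq t<T_{n+1}$ we have $K_n/T_{n+1}\leq R_t/t\leq K_{n+1}/T_n$. The strong law of large numbers gives $R_t/t\to\alpha$. The claim follows because $R_t\to\infty$ and $r_t/R_t\to1$. By symmetry, also $l_t\to-\infty$ and $l_t/t\to-\alpha$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\lambda>\mu>\mu_c$. Cycle durations have finite mean, so $\alpha>0$. The variables $D_n=K_{n+1}-K_n-\alpha(T_{n+1}-T_n)$ are i.i.d., centred and square integrable. They are not almost surely zero, since under $\mathbf Q$ the times $\tau_k$, $k\geq1$, have no atoms.

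Apply Donsker's theorem to their partial sums. Then change time by the number of cycles completed by time $t$, which is almost surely asymptotic to $t/\bar\E(T_1-T_0)$. The initial segment up to $T_0$ is negligible. So are incomplete cycles, because the largest duration and the largest absolute value among the first $n$ cycles are almost surely $O(\log n)$. This gives the claim with $\sigma^2=\bar\E D_0^2/\bar\E(T_1-T_0)>0$.

For $\lambda\leq\mu$ the same argument applies to the break points of \cite[Theorem 4.1]{T}. Their increments in space and time are i.i.d.\ with exponential tails, and so are the largest retreats of $r_t$ between them.
\end{proof}

For the last two parts, fix an integer $D\geq1$ and times $s>0$, $u\geq0$. For $t\geq s$, call a site $x$ \textit{exposed at $t$} if a path inside $[x-D,x+D]\times[t-s,t+u]$ joins the bottom or a side of this box to $\{x\}\times[t,t+u]$. The probability $\theta'$ of this event does not depend on $x$ or $t$. It tends to $\theta$ when we let $u\to0$, then $D\to\infty$, then $s\to\infty$.

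Every site of $[l_{t-s},r_{t-s}]$ has been infected by time $t-s$, so no later extra arrow into this interval is effective. Therefore
\begin{equation}\label{exposed}
\parbox{0.82\textwidth}{a site of $[l_{t-s}+D,r_{t-s}-D]$ that is infected at some time in $[t,t+u]$ is exposed at $t$.}
\end{equation}

\begin{proof}[Proof of (iii)]
The bound $\liminf|I_t|/t\geq2\alpha\theta$ is trivial if $\mu=\mu_c$, as then $\theta=0$. If $\mu>\mu_c$, it follows from Lemma \ref{coup}(b), \eqref{dens} and \textit{(i)}.

For the upper bound take $u>0$ and $b>\alpha$. At a fixed $t$, exposure has finite range of dependence in $x$. By Hoeffding's inequality on residue classes and the Borel--Cantelli lemma, the number of exposed sites in $[-bt,bt]$ is almost surely $(2b\theta'+o(1))t$ as $t\to\infty$ through multiples of $u$. By \textit{(i)} and \eqref{exposed}, only $o(t)$ other sites are infected during $[t,t+u]$. Hence $\limsup|I_t|/t\leq2b\theta'$. Let $b\to\alpha$ and $\theta'\to\theta$.
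\end{proof}

\begin{proof}[Proof of (iv)]
For finite $F\subset\Z$ put $\nu_F=\bar\nu_\mu\{A:A\cap F\neq\emptyset\}$. By inclusion-exclusion it suffices to show that $\pr(I_t\cap F\neq\emptyset)\to\beta\nu_F$.

Take $u=0$, and let $E_t$ be the event that some site of $F$ is exposed at $t$. It contains the event $\{\xi_t^{\Z}\cap F\neq\emptyset\}$, whose probability is at least $\nu_F$. Given $\kappa>0$, choose $s$ and $D$ so that $\pr(E_t)\leq\nu_F+\kappa$. By \textit{(i)}, Lemma \ref{coup}(b) and \eqref{exposed}, almost surely on survival we have, for all large $t$,
\[
1_{\{\xi_t^{\Z}\cap F\neq\emptyset\}}\leq1_{\{I_t\cap F\neq\emptyset\}}\leq1_{E_t}.
\]
The event $E_t$ is independent of $\{I_{t-s}\neq\emptyset\}$, which decreases to the survival event. Thus every limit point of $\pr(I_t\cap F\neq\emptyset)$ is within $\kappa$ of $\beta\,\pr(E_t)$, and hence within $2\kappa$ of $\beta\nu_F$. Let $\kappa\to0$.
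\end{proof}

\end{document}
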